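\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gw}{\mathrm{gr}_{\mathbf w}}
\newcommand{\gz}{\mathrm{gr}_{\mathbf z}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[The link Floer complex does not determine surgeries]{THE LINK FLOER COMPLEX DOES NOT DETERMINE THE HEEGAARD FLOER HOMOLOGY OF SURGERIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

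\begin{abstract}
The Floer complex of a knot in $S^3$ determines the Heegaard Floer homology of its surgeries, and Liu proved the same for two-bridge links. We show that this fails for general links, already with two components. We construct pairs of links in $S^3$ whose full link Floer complexes are graded homotopy equivalent, while the dimensions of $\HF$ of the same integer surgery differ by an arbitrarily large amount. For the proof, we compute the link Floer complex of a twisted Whitehead double together with a meridian of its companion. We then find two companions with different $\tau$-invariants which this complex cannot tell apart.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation.}

The link surgery formula of Manolescu and Ozsv\'ath \cite{MO} computes the Heegaard Floer homology of integer surgeries on a link $L\subset S^3$ from two kinds of data. The first consists of the generalized Floer complexes $A^-_{\mathbf s}(L)$ and the inclusion maps between them. All of this is contained in the full link Floer complex $\CFL(L)$. The second consists of the destabilization maps, or \emph{flip maps}, which count holomorphic polygons and are much harder to find. It is natural to ask whether the second kind of data is needed at all.

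For knots in $S^3$ it is not, because the flip map is unique up to homotopy \cite{OSint,HL}. Liu showed that it is not needed for two-bridge links either \cite[Corollary 1.2]{Liu}, and he observed that his argument applies whenever both components are L-space knots. The computations for two-component L-space links in \cite{Liu2,SZ} rest on this rigidity. Chen, Zemke and Zhou have since studied the whole surgery module of such a link \cite{CZZ,CZZ2}.

In the other direction, Hanselman pointed out that the complex of a knot in a general three-manifold can carry inequivalent flip maps algebraically \cite[Remark 2.7]{Han}. Hendricks, Stoffregen and Zemke showed that $\CFL(L)$ need not be formal \cite{HSZ}. We know of no earlier pair of links in $S^3$ with the same link Floer complex and with surgeries of different Floer homology. This paper constructs such pairs.

\subsection{The basic idea.}

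Let $J$ be a knot with meridian $\mu$, and let $D_+(J,t)$ be its $t$-twisted positive Whitehead double, drawn in a neighborhood of $J$ that misses $\mu$. We show that for large $t$ the complex of $\mu\cup D_+(J,t)$ depends on $J$ only through two Laurent polynomials, $b_J$ and $\Lambda_J-\tau(J)$. Here $b_J$ counts the vertical arrows of $\CFK(J)$ by Maslov grading, and $\Lambda_J$ counts them weighted by length. So this complex cannot distinguish a change in $\tau(J)$ from a suitable change in the lengths of the arrows.

Surgery can. If we tie a trefoil in $\mu$ and perform $+2$ surgery on it, the Floer homology acquires a term $|t-2\tau(J)-2|$. This term is not linear in $\tau(J)$ in the range where our formula holds.

It remains to find two knots with the same polynomials and different $\tau$. We build them from cables of iterated Whitehead doubles. The twisting parameters of an iterated double behave like the coefficients in Horner's scheme, and a positivity argument of P\'olya makes enough polynomials available.

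\subsection{Main results and organization.}

We work over $\F=\Z/2\Z$. Let $T$ denote the right-handed trefoil.

\begin{thm}\label{thm:main}
For every $m\ge1$ there are two-component links $L,L'\subset S^3$, with linking number zero and first component $T$, such that the following hold.
\begin{enumerate}
\item The complexes $\CFL(L)$ and $\CFL(L')$ are homotopy equivalent over $\F[U_1,V_1,U_2,V_2]$, by a map preserving the absolute Maslov and Alexander gradings.
\item For every integer $n\ge 2m+1$,
\[
\dim\HF\bigl(S^3_{(2,n)}(L')\bigr)-\dim\HF\bigl(S^3_{(2,n)}(L)\bigr)\ \ge\ 2(5^m-1).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
The link Floer complex determines the Heegaard Floer homology of all integer surgeries on all $\ell$-component links in $S^3$ if and only if $\ell=1$.
\end{cor}

The two links in Theorem \ref{thm:main} have the same complexes $A^-_{\mathbf s}$ and the same inclusion maps. Hence the flip maps cannot be removed from the link surgery formula, even if one only wants a total dimension. Moreover, in Liu's theorem it is not enough to assume that one of the two components is an L-space knot.

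In Section 2, we recall the surgery formula and derive from it a description of dual knots. In Section 3, we prove an exact triangle for Whitehead doubles and compute $\CFL(\mu\cup D_+(J,t))$ (Theorem \ref{thm:link}). In Section 4, we construct the two companions (Theorem \ref{thm:companions}). In Section 5, we compare the surgeries.

Our links are satellites, and the surgeries that we compare are far from being L-spaces. The following is left open.

\begin{question}
Are there hyperbolic links as in Theorem \ref{thm:main}? Does $\CFL(L)$ determine which surgeries on $L$ are L-spaces?
\end{question}

\section{Link Floer complexes and the surgery formula}

\subsection{Link Floer complexes.}

For a link $L$ in a rational homology sphere $Y$, the complex $\CFL(Y,L)$ is finitely generated and free over $\bigotimes_iR_i$, where $R_i=\F[U_i,V_i]$ belongs to the $i$-th component. For a knot we write $\CFK$ and $R=\F[U,V]$. There are Maslov gradings $(\gw,\gz)$, in which $U_i$ and $V_i$ have degrees $(-2,0)$ and $(0,-2)$. There are also Alexander gradings $A_i$; the variable $U_i$ lowers $A_i$ by one and $V_i$ raises it by one. In $S^3$ we have $\gw-\gz=2\sum_iA_i$.

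We use the following standard facts \cite{OSknots,OSlinks,Zem19,MO}.
\begin{itemize}
\item[(F1)] A connected sum along two components corresponds to the tensor product over the ring of the summed component.
\item[(F2)] The products $U_iV_i$ act by homotopic maps.
\item[(F3)] Inverting $V_i$ erases $L_i$: we have $V_i^{-1}\CFL(Y,L)\simeq\CFL(Y,L-L_i)\otimes\F[V_i^{\pm1}]$, where the empty link has complex $CF^-(Y)$. This preserves $\gw$, and it preserves the other Alexander gradings if the linking numbers vanish. The same holds for $U_i$ and $\gz$.
\item[(F4)] For a knot in $S^3$, exchanging $U$ with $V$ and $\gw$ with $\gz$ preserves the homotopy type of $\CFK$.
\end{itemize}

We identify a graded module with its free resolution, and we omit shifts from exact triangles. The \emph{box} $\cB$ is the complex
\[
\partial x_1=Vx_2+Ux_3,\qquad \partial x_2=Ux_4,\qquad \partial x_3=Vx_4,
\]
with $x_1,x_4$ in bidegree $(0,0)$. Thus $A(x_2)=-1$ and $A(x_3)=1$, and $\cB$ is a resolution of $\F$. The figure-eight knot has complex $R\oplus\cB$, and $\CFK(T)$ is the ideal $(U,V)\subset R$. The two-component unlink has complex
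\[
\cS=\F[U_1,V_1,U_2,V_2]/(U_1V_1+U_2V_2).
\]

\subsection{The surgery formula.}

We need the surgery formula for one knot in the presence of an auxiliary link. It extends \cite{OSint,MO}, and it is proved, together with the grading formulas, in \cite{Zem23}.

\begin{thm}[\cite{Zem23}]\label{thm:surgery}
Let $K\cup M\subset Y$ be a link and let $\lambda$ be a longitudinal framing of $K$. Suppose that $Y$ and $Y_\lambda(K)$ are rational homology spheres. Let $C=\CFL(Y,K\cup M)$, and let $U,V$ be the variables of $K$. Then, over the ring of $M$,
\[
\CFL(Y_\lambda(K),M)\simeq\mathrm{Cone}\bigl(v+h\colon C\to V^{-1}C\bigr).
\]
Here $v$ is localization at $V$, and $h$ is localization at $U$ followed by a homotopy equivalence $U^{-1}C\to V^{-1}C$, the flip map.

Both terms split according to the relative $\mathrm{Spin}^c$ structures of $K$. The map $v$ preserves this splitting, and $h$ shifts it by $\lambda$. On each summand, the Maslov gradings of the cone are those of $C$ shifted by amounts which depend only on homological data. These shifts are polynomials of degree at most two in the Alexander grading of $K$.
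\end{thm}

The cone has to be completed in the usual way. Our complexes are graded and finitely generated up to homotopy, so we suppress completions.

\subsection{Bars.}

Let $J\subset S^3$ be a knot. Over $\F[V]$, a reduced model of $\CFK(J)/U$ splits into one free generator, with $\gw=0$ and $A=\tau(J)$, and summands $\partial y'=V^\ell y$ with $\ell\geq1$. We call such a summand a \emph{bar} of length $\ell$ and degree $\gw(y)$.

\begin{defn}
Summing over all bars, let
\[
b_J=\sum q^{\text{degree}},\qquad \Lambda_J=\sum(\text{length})\cdot q^{\text{degree}},\qquad \Theta_J=\Lambda_J-b_J .
\]
\end{defn}

The part of $\CFK(J)/U$ in Alexander grading $a$ is the usual filtered subcomplex $\mathcal F(J,a)\subset\widehat{CF}(S^3)$. A bar of length $\ell$ contributes one generator to $H_*(\mathcal F(J,a))$ for exactly $\ell$ values of $a$. By (F4), $\CFK(J)/V$ has the same bars, graded by $\gz$.

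\begin{lem}\label{lem:bars}
\begin{enumerate}
\item $\Lambda_J(-1)=\tau(J)$.
\item Mirroring replaces a bar of degree $d$ by a bar of the same length and of degree $-1-d$.
\item $1+(1+q)b_J$ is multiplicative under connected sum.
\item If all bars of $G$ have length one, then $\Theta_{J\#G}=\Theta_J$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetry of the Alexander polynomial gives $\chi(\mathcal F(J,a))+\chi(\mathcal F(J,-a-1))=1$. Summing over $a$ gives (1). Part (2) follows by dualizing. The polynomial in (3) is the Poincar\'e polynomial of $\HFK(J)$ in the Maslov grading. For (4), the tensor product of any bar with a bar of length one is a sum of two bars of length one.
\end{proof}

\subsection{Dual knots.}

In the setting of Theorem \ref{thm:surgery}, let $K^*\subset Y_\lambda(K)$ be the core of the surgery, with variables $U^*,V^*$. Put
\[
E=\CFL(Y_\lambda(K),M\cup K^*)/(U^*,V^*).
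\]
When $M$ is empty, the homology of $E$ is $\HFK(Y_\lambda(K),K^*)$, and the next lemma is well known (compare \cite{Eft,HL}).

The positive Hopf link has complex
\begin{equation}\label{eq:hopf}
H=\langle x,y\mid U_1x=Vy,\ Ux=V_1y\rangle,
\end{equation}
where $x$ and $y$ have Alexander gradings $(\frac12,\frac12)$ and $(-\frac12,-\frac12)$. The presentation is a free resolution.

\begin{lem}\label{lem:dual}
Let $N=\CFL(Y,K\cup M)$. Then
\[
E\simeq\mathrm{Cone}\bigl(N/U\oplus N/V\longrightarrow V^{-1}N/U\bigr).
\]
The first map is localization. The second is localization at $U$ followed by a homotopy equivalence. The cone is a direct sum of \emph{pieces}, each made of one relative $\mathrm{Spin}^c$ summand of each of the three terms. The pieces are the relative $\mathrm{Spin}^c$ summands for $K^*$. Adding a meridian to $\lambda$ shifts the matching between the summands of $N/U$ and $N/V$ by one.
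\end{lem}

\begin{proof}
The knot $K^*$ is isotopic to a meridian of $K$. Adding this meridian to the link is a connected sum with a Hopf link. If we set the variables of the meridian equal to zero in the resolution \eqref{eq:hopf}, we get $R/U\oplus R/V$. So we apply Theorem \ref{thm:surgery} to $N/U\oplus N/V$. Inverting $U$ kills the first summand, and inverting $V$ kills the second.
\end{proof}

\begin{cor}\label{cor:dual}
Let $K'$ be a framed knot in an L-space $Y$ with $|H_1(Y)|=r$, and suppose that $\CFK(Y,K')\simeq R^r$. There are integers $c_1,\dots,c_r$ with the following property. For any knot $J\subset S^3$, give $K=J\#K'$ the sum of the framing of $K'$ and the framing $t$ of $J$. If the surgery is a rational homology sphere, then
\[
\dim\HFK(K^*)=\sum_{i=1}^r\bigl(2\Lambda_J(1)+|t-2\tau(J)-c_i|\bigr).
\]
If $K'$ is the $0$-framed unknot in $S^3$, then $c_1=0$.
\end{cor}

\begin{proof}
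For the $i$-th $\mathrm{Spin}^c$ structure on $Y$, the pieces have the form
\[
\mathcal F(J,a)\oplus\mathcal F(J,t-c_i-1-a)\to\F,\qquad a\in\Z,
\]
where $c_i$ is independent of $J$ and $t$. The bars map to zero and contribute $2\Lambda_J(1)$ in total. The rest of a piece contributes one generator if the two levels are both $\ge\tau(J)$ or both $<\tau(J)$, and nothing otherwise. There are $|t-2\tau(J)-c_i|$ such values of $a$. The last statement follows from the case where $J$ is unknotted.
\end{proof}

\section{Floer complexes of Whitehead doubles}

\subsection{An exact triangle.}

Let $K\cup M\subset Y$, $\lambda$ and $E$ be as above. Let $D$ be the positive Whitehead double of $K$ with respect to $\lambda$. Its variables are $U_2,V_2$ and its Alexander grading is $A_2$. From now on, $\cB$ is taken over $R_2$ whenever it is tensored with $E$.

\begin{prop}\label{prop:triangle}
There is a graded exact triangle
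\[
E\otimes\cB\longrightarrow\CFL(Y,M\cup D)\longrightarrow Z,
\]
in which $E$ lies in $A_2=0$ and $Z/(U_2,V_2)$ has homology only in $A_2=0$. The Maslov gradings on each relative $\mathrm{Spin}^c$ summand of $E$ are shifted as in Theorem \ref{thm:surgery}. Moreover:
\begin{enumerate}
\item if $M$ is empty and $Y$ is an L-space with $|H_1(Y)|=r$, then $Z\simeq R_2^r$;
\item if $Y=S^3$ and $M$ is an unknot, then $Z\simeq\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta\cup P$ be the Whitehead link of the doubling pattern, and let $W$ be its complex, with variables $U,V$ for $\eta$. Liu's computation \cite[Section 6.3]{Liu} shows that the homology of $W$ is the ideal $(U,V,U_2,V_2)$ in the module $\cS$ of the unlink. The complex of a two-component L-space link is formal \cite[Theorem 1.2]{CZZ}. So there is an exact triangle
\begin{equation}\label{eq:W}
\F\to W\to\cS .
\end{equation}

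As in \cite[Section 2]{CZZ}, the pair $(Y,M\cup D)$ is obtained from the link $M\cup(K^*\#\eta)\cup P$ in $Y_\lambda(K)$ by surgery on $K^*\#\eta$. Let $N^*=\CFL(Y_\lambda(K),M\cup K^*)$. By (F1) and Theorem \ref{thm:surgery},
\[
\CFL(Y,M\cup D)\simeq\mathrm{Cone}\bigl(v+h\colon N^*\otimes_RW\to V^{-1}(N^*\otimes_RW)\bigr).
\]
The knot $P$ bounds a surface in the complement of the other components, so all these maps preserve $A_2$.

Tensor \eqref{eq:W} with $N^*$. The first term becomes $E\otimes\cB$, and this complex becomes contractible when either $U$ or $V$ is inverted. Hence $v$ and $h$ are both null-homotopic on it, and we obtain a map $E\otimes\cB\to\CFL(Y,M\cup D)$. Its cone $Z$ is the cone of a map
\[
N^*\otimes_R\cS\to V^{-1}(N^*\otimes_RW)\simeq V^{-1}(N^*\otimes_R\cS).
\]
The resolution of $\cS$ has two generators, both with $A_2=0$. Therefore $Z/(U_2,V_2)$ has homology only in $A_2=0$.

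It follows that a minimal model of $Z$ has all its generators in $A_2=0$, so its differential involves $U_2$ and $V_2$ only through $U_2V_2$. Consequently,
\[
H_*(Z)=R_2\otimes_{\F[U_2V_2]}H_*(V_2^{-1}Z)_{A_2=0}.
\]
Inverting $V_2$ kills $\cB$, so $V_2^{-1}Z\simeq V_2^{-1}\CFL(Y,M\cup D)$. By (F2) and (F3), $H_*(Z)$ is $R_2^r$ in case (1) and $\cS$ in case (2). These modules have projective dimension at most one, so $Z$ is equivalent to its homology.
\end{proof}

\subsection{Doubles of knots.}

\begin{cor}\label{cor:knot}
Suppose that $M$ is empty and $Y$ is an L-space with $|H_1(Y)|=r$. Let $e=\dim\HFK(K^*)$. Then, for some $0\le k\le r$ and up to Maslov shifts of the summands,
\[
\CFK(Y,D)\simeq R^{r-k}\oplus\CFK(T)^k\oplus\cB^{e-k}.
\]
A decomposition of this form, with $r=1$, also holds for untwisted doubles in $S^3$.
\end{cor}

\begin{proof}
The connecting map of the triangle is a graded map $R^r\to\F^e$, and we let $k$ be its rank. After a change of basis it is a sum of $k$ quotient maps $R\to\F$ and a zero map. The kernel of $R\to\F$ is $\CFK(T)$.

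For the untwisted double of $J\subset S^3$, start with the triangle for $\mu\cup D_+(J,1)$. Performing $+1$ surgery on $\mu$ gives $D_+(J,0)$. The knot $\mu$ bounds a disk meeting the double twice, so the link complex is generated in $|A_1|\le1$ \cite{OSnorm}. The cone for $+1$ surgery therefore truncates to its summand with $A_1=0$. In this grading the triangle reads $\F^e\otimes\cB\to\CFK(D_+(J,0))\to R$, and we conclude as before.
\end{proof}

\begin{defn}
A genus one knot $K\subset S^3$ is \emph{standard} if $\CFK(K)$ is the direct sum of the complex of the unknot or of a trefoil and some Maslov-shifted boxes. We write $q\cdot a_K$ for the Poincar\'e polynomial of $\HFK(K,1)$ in the Maslov grading.
\end{defn}

By Corollary \ref{cor:knot} and mirroring, every nontrivial Whitehead double, of either clasp, is standard. Mirroring replaces $a_K(q)$ by $a_K(q^{-1})$. Put
\[
u=1+q,\qquad \bar u=1+q^{-1}.
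\]
All bars of a standard knot have length one, and
\begin{equation}\label{eq:standard}
b_K=\Lambda_K=\begin{cases}\bar u\,a_K,&\tau(K)=0,\\ \bar u\,a_K-q^{-1},&\tau(K)=1,\\ \bar u\,a_K-1,&\tau(K)=-1.\end{cases}
\end{equation}

In this notation, Hedden's computation reads as follows.

\begin{thm}[\cite{Hed}]\label{thm:hedden}
Let $D=D_+(J,t)$.
\begin{enumerate}
\item If $t\ge2\tau(J)$, then $\tau(D)=0$ and $a_D=t-2\tau(J)+2\Lambda_J$.
\item If $t<2\tau(J)$, then $\tau(D)=1$ and $a_D=(2\tau(J)-t)q^{-1}+2\Lambda_J$.
\end{enumerate}
\end{thm}

\subsection{A double together with a meridian.}

Let $Q=R_1/(U_1V_1)$, with $1$ in bidegree $(0,0)$. The modules $U_1Q$, $V_1Q$, $Q/U_1Q$ and $Q/V_1Q$ inherit gradings from $Q$. For a Laurent polynomial $\sum n_dq^d$ with $n_d\geq0$, let $(\sum n_dq^d)\cdot X$ denote the direct sum, over all $d$, of $n_d$ copies of $X$ with both Maslov gradings raised by $d$.

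\begin{thm}\label{thm:link}
Let $J\subset S^3$ be a knot with meridian $\mu$, and let $t\ge\max\{4,\,2\tau(J)+1\}$. Then
\[
\CFL(\mu\cup D_+(J,t))\simeq\cS\oplus(E\otimes\cB)
\]
as absolutely graded complexes, where
\begin{align*}
E={}&(2\Theta_J+t-2\tau(J)-1)\cdot Q\ \oplus\ (b_J+1)\cdot(U_1Q\oplus V_1Q)\\
&\oplus\ b_J\cdot(Q/U_1Q\oplus Q/V_1Q).
\end{align*}
In particular, for a given $t$ this complex depends only on $b_J$ and $\Lambda_J-\tau(J)$.
\end{thm}

\begin{proof}
Write $\tau=\tau(J)$ and $D=D_+(J,t)$. We apply Proposition \ref{prop:triangle} with $K=J$ and $M=\mu$.

\emph{Step 1: the pieces of $E$.} In Lemma \ref{lem:dual} we have $N=H\otimes_R\CFK(J)$. From \eqref{eq:hopf}, $U$ is not a zero divisor on $H$, and
\[
H/U=\F[U_1]\,y\ \oplus\ \bigoplus_{j\ge0}Q\cdot V^jx,\qquad Vy=U_1x.
\]
So, graded by the Alexander grading of $J$, the module $H/U$ is the sequence
\[
0\subset U_1Q\subset Q=Q=\cdots,
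\]
with $V$ acting by the inclusions. We number the Alexander levels of $N/U$ so that a generator $z$ of $\CFK(J)/U$ contributes $0$ below level $A(z)$, contributes $U_1Q$ at level $A(z)$, and contributes $Q$ above it.

A bar $\partial y'=V^\ell y$ gives an injective map, whose cokernel consists of
\[
U_1Q,\quad \ell-1\text{ copies of }Q,\quad Q/U_1Q
\]
at the levels $A(y),\dots,A(y)+\ell$. These terms split off the cone in Lemma \ref{lem:dual}, because the localization of a bar is contractible. The same description holds for $N/V$, with the Alexander grading reversed and with $U_1$ and $V_1$ exchanged.

Each piece of the cone has target $Q$. The $a$-th piece contains level $a$ of $N/U$ and level $t+c-a$ of $N/V$, for a constant $c$ independent of $J$ and $t$. Taking $J$ unknotted, inverting $V_1$ and comparing with Corollary \ref{cor:dual}, we find $c=0$.

Now consider the terms coming from the two free generators. Since $t\ge2\tau+1$, at least one of $a$ and $t-a$ exceeds $\tau$. The corresponding term is a copy of $Q$ which maps isomorphically to the target, and we cancel the two. What remains is $U_1Q$ for $a=\tau$, a copy of $Q$ for $\tau<a<t-\tau$, and $V_1Q$ for $a=t-\tau$.

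This gives the summands in the statement. Within a single piece, a term coming from a bar of degree $d$ is shifted by $(d,d)$ relative to the terms coming from the free generators. Indeed, the two free generators are identified through the target, and $\gw-\gz$ is fixed by the Alexander gradings.

\emph{Step 2: gradings.} So far we know the bigrading of the $a$-th piece in the triangle only up to a shift $(s(a),s'(a))$ from the one claimed. We have used Theorem \ref{thm:surgery} twice, along $J$ and along $K^*\#\eta$. Both times, the relevant Alexander grading is an affine function of $a$. Hence $s$ and $s'$ are polynomials of degree at most two, and their non-constant coefficients do not depend on $J$.

Set $U_2=V_2=0$ in the triangle, take the part with $A_2=1$, and invert $V_1$. By (F3), we find that $V_1^{-1}E$ is free over $\F[V_1^{\pm1}]$, with Poincar\'e polynomial $a_D$ in the grading $\gw$.

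If $J$ is the unknot, then $a_D=t$, and each of the pieces $0<a<t$ is a single copy of $Q$. Thus $s$ vanishes at $t-1\ge3$ points, and so $s$ is constant for every $J$. For general $J$, the module in the statement has $V_1$-localization with Poincar\'e polynomial $2\Lambda_J+t-2\tau$. This equals $a_D$ by Theorem \ref{thm:hedden}, so $s=0$. The same argument with $U_1$ and $\gz$ gives $s'=0$.

\emph{Step 3: the triangle splits.} Let $\delta\in E$ be the image of $1\in\cS$ under the connecting homomorphism. Since $\tau(D)=0$, Corollary \ref{cor:knot} shows that $\CFK(D)$ has a summand $R$ generated in bidegree $(0,0)$. By (F3), its generator gives a class in the homology of $V_1^{-1}\CFL(\mu\cup D)$ which is not killed by $U_2$. The image of this class in $V_1^{-1}\cS$ is therefore nonzero. It has $\gw=0$ and $A_2=0$, so it is a power of $V_1$. Hence $\delta$ vanishes in $V_1^{-1}E$. In the same way, $\delta$ vanishes in $U_1^{-1}E$.

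Each summand of $E$ injects into the direct sum of these two localizations, so $\delta=0$. Thus $1\in\cS$ lifts to a homology class of $\CFL(\mu\cup D)$. By (F2), this class is killed by $U_1V_1+U_2V_2$, so it defines a map from the resolution of $\cS$. This map splits the triangle.

Finally, $2\Theta_J-2\tau=2(\Lambda_J-\tau)-2b_J$, which proves the last assertion.
\end{proof}

\section{Two companions}

In this section we prove the following.

\begin{thm}\label{thm:companions}
There are knots $J_1,J_2\subset S^3$ with
\[
\tau(J_1)=1,\qquad \tau(J_2)=2,\qquad b_{J_1}=b_{J_2},\qquad \Lambda_{J_2}=\Lambda_{J_1}+1.
\]
\end{thm}

\subsection{Prescribing the top group of an iterated double.}

Let $K$ be a standard knot, or the unknot with $a_K=0$. Combine Theorem \ref{thm:hedden}, its mirror version for the negative double $D_-$, and \eqref{eq:standard}. We get three operations.
\begin{itemize}
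\item[(D1)] If $\tau(K)=0$ and $n\ge0$, then $D_-(K,-n)$ has $\tau=0$ and polynomial $n+2u\,a_K$.
\item[(D2)] If $\tau(K)=0$, then $D_+(K,0)$ has $\tau=0$ and polynomial $2\bar u\,a_K$.
\item[(D3)] If $\tau(K)=0$ and $n\ge1$, or if $\tau(K)=-1$ and $n\ge0$, then $D_-(K,n)$ has $\tau=-1$ and polynomial $nq+2u\,a_K$.
\end{itemize}

\begin{lem}\label{lem:realize}
Let $f\in\Z[u]$ have positive leading coefficient, and let $k\ge0$. The following hold for all sufficiently large $\nu$, and then for all sufficiently large $\kappa$. Put $F=2^\kappa(1+u)^\nu f$.
\begin{enumerate}
\item If $f>0$ on $[0,\infty)$, then $u^kF$ and $\bar u^kF$ are each of the form $a_K$, with $K$ standard and $\tau(K)=0$.
\item If $f$ has exactly one root in $[0,\infty)$, and this root is simple and lies in $(0,1)$, then $u^kF=a_K$ for a standard knot $K$ with $\tau(K)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first use P\'olya's argument to find the signs of the coefficients of $F$. Let $f=\sum_{i=0}^df_iu^i$ and $\epsilon=1/(\nu+d)$. The coefficient of $u^j$ in $(1+u)^\nu f$ is $\binom{\nu+d}{j}\Phi_\epsilon(j\epsilon)$, where
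\[
\Phi_\epsilon(x)=\sum_{i=0}^df_i\,\frac{\prod_{l<i}(x-l\epsilon)\prod_{l<d-i}(1-x-l\epsilon)}{\prod_{l<d}(1-l\epsilon)}
\]
and the products are over integers $l\geq0$. As $\nu\to\infty$, this polynomial converges coefficientwise to $(1-x)^df\bigl(x/(1-x)\bigr)$. Hence, for large $\nu$, the coefficients $F_0,F_1,\dots$ of $F$ are all positive in case (1). In case (2), they are first negative and then nonnegative.

In case (1), for large $\kappa$ we can write $2^{-k}F=\sum n_j(2u)^j$ with positive integers $n_j$. Starting from the unknot and applying (D1) with these $n_j$, in decreasing order of $j$, realizes $2^{-k}F$. We then apply either (D1) with $n=0$, or (D2), $k$ times. The same argument realizes any nonzero polynomial in $u$ with nonnegative coefficients, once it has been multiplied by a large power of $2$.

In case (2), we have $F_0<0$, and the sum of all the coefficients is $F(1)>0$. Let $p\geq1$ be the least index with $F_0+\dots+F_p\ge0$. Put $n_j=-(F_0+\dots+F_j)>0$ for $j<p$. Since $q=u-1$,
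\[
F=q\sum_{j<p}n_ju^j+u^pG,\qquad G=(F_0+\dots+F_p)+F_{p+1}u+F_{p+2}u^2+\cdots.
\]
The polynomial $G$ is nonzero and has nonnegative coefficients. For large $\kappa$, we realize $2^{-k-p}G$ by a knot with $\tau=0$. We then apply (D3) with $n=2^{-k-j}n_j$ for $j=p-1,\dots,0$, and finally $k$ times with $n=0$.
\end{proof}

\subsection{Cables of standard knots.}

Cables of a box have been computed before \cite{Pet,HKPS}. We need the Maslov gradings in a particular form, so we include the calculation.

\begin{lem}\label{lem:cable}
Let $K$ be a standard knot.
\begin{enumerate}
\item If $\tau(K)=0$, then the cable $K_{3,1}$ has $\tau=0$ and
\[
b=a_K\,(3+2q^{-1}+q^{-3}+q^{-5}),\qquad\Theta=a_K\,(3+2q^{-1}).
\]
\item If $\tau(K)=-1$, then the cable $K_{2,-1}$ has $\tau=-2$ and
\[
b=\bar u\,a_K\,(2-q+q^2)-1,\qquad\Theta=\bar u\,a_K-1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in\{2,3\}$. The module $HFK^-(K_{p,1})$ is the homology of the box tensor product of $CFA^-$ of the $(p,1)$ pattern with $\widehat{CFD}$ of the $0$-framed complement of $K$ \cite[Chapter 11]{LOT}. By (F4), a summand $\F[U]/U^\ell$ generated in $\gz=d$ corresponds to a bar of length $\ell$ and degree $d$.

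The module $CFA^-$ is given in \cite[Section 4]{Hom} and \cite[Section 4]{Pet}. It has generators $\alpha,\beta_1,\dots,\beta_{2p-2}$ and operations
\begin{gather*}
m_2(\alpha,\rho_1)=\beta_{2p-2},\qquad m_3(\alpha,\rho_3,\rho_2)=U^p\alpha,\qquad m_4(\alpha,\rho_3,\rho_2,\rho_1)=U\beta_1,\\
m_1(\beta_j)=U^{p-j}\beta_{2p-1-j}\quad(1\le j\le p-1).
\end{gather*}
When $p=3$ there are also the operations
\[
m_3(\beta_1,\rho_2,\rho_1)=U\beta_2,\qquad m_3(\beta_4,\rho_2,\rho_1)=\beta_3.
\]
Every other operation has $\rho_{12}$ followed later by $\rho_1$, or $\rho_{23}$ followed later by $\rho_2$, among its inputs. These do not contribute below.

By \cite[Theorems 11.26 and A.11]{LOT}, $\widehat{CFD}$ is a direct sum over the summands of $\CFK(K)$. The summand $R$ gives a loop $x_0\xrightarrow{\rho_{12}}x_0$. A box gives
\begin{gather*}
x_1\xrightarrow{\rho_1}k_1\xleftarrow{\rho_{123}}x_2,\qquad x_3\xrightarrow{\rho_1}k_2\xleftarrow{\rho_{123}}x_4,\\
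x_1\xrightarrow{\rho_3}l_1\xrightarrow{\rho_2}x_3,\qquad x_2\xrightarrow{\rho_3}l_2\xrightarrow{\rho_2}x_4 .
\end{gather*}
The grading set is the same for all $0$-framed knot complements. The grading of each $x_i$ is determined by its Maslov and Alexander gradings, and a Maslov shift acts by a power of the central element $\lambda$ of the grading group. Thus a box shifted by $d$ contributes $q^d$ times the contribution of $\cB$. We compute the latter for the figure-eight knot.

\emph{The bars of a box.} Write $\partial_0$ for the part of the differential coming from $m_1$. The remaining terms are
\[
\partial(\alpha x_1)=\beta_{2p-2}k_1+U^p\alpha x_3+U\beta_1k_2,\quad\partial(\alpha x_2)=U^p\alpha x_4,\quad\partial(\alpha x_3)=\beta_{2p-2}k_2,
\]
and, when $p=3$,
\[
\partial(\beta_1l_1)=\partial_0(\beta_1l_1)+U\beta_2k_2,\qquad\partial(\beta_4l_1)=\beta_3k_2.
\]
So the homology is the direct sum of the following cyclic modules. The last column is justified below.
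\[
\begin{array}{l|c|c}
\text{generator}&\text{length}&\gz\\\hline
\alpha x_4&p&0\\
\beta_{2p-1-j}\,l_2\quad(1\le j\le p-1)&p-j&0\\
\beta_1k_2+U^{p-1}\alpha x_3&p&-1\\
\beta_3k_1\quad(\text{only for }p=3)&1&-1\\\hline
\beta_pl_1&1&\\
\beta_2k_2+U\beta_4l_1\quad(\text{only for }p=3)&1&
\end{array}
\]

The cable has $\tau=0$ by \cite{Hom}, so the free generator $\alpha x_0$ has $(\gz,A)=(0,0)$. Since $x_0,x_1,x_4$ have the same grading, so do $\alpha x_0$, $\alpha x_1$ and $\alpha x_4$. The formula for $\partial(\alpha x_1)$ gives the third row, and it puts $\beta_{2p-2}k_1$ in $(\gz,A)=(-1,0)$.

The arrows $x_0\xrightarrow{\rho_{12}}x_0$, $x_1\xrightarrow{\rho_1}k_1$ and $l_2\xrightarrow{\rho_2}x_4$ give
\[
\gr(k_1)=\gr(\rho_2)\,\gr(x_0)=\lambda^{-1}\gr(l_2).
\]
Hence $\beta_{2p-2}l_2$ lies in $(0,0)$. For $p=3$, the gradings of $l_2,x_0,k_1$ are those of a path labelled $\rho_2,\rho_1$. The homogeneity of the operation $m_3(\beta_4,\rho_2,\rho_1)=\beta_3$ then puts $\beta_3k_1$ in $(-1,0)$, and so $\beta_3l_2$ lies in $(0,0)$. This proves the first four rows, and shows that the generators in the first two rows have $A=0$.

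The first two rows give one bar of each length $\ell=1,\dots,p$. Its other generator has $(\gz,A)=(1,-\ell)$, so it has $\gw=1-2\ell$. By (F4), $\HFK$ contains a generator with $\gz=1-2\ell$ for each $\ell=2,\dots,p$. These generators must belong to the last $p-1$ bars, one to each. The first four rows contribute $p-1$ to $\Lambda(-1)$, and $\Lambda(-1)=0$ by Lemma \ref{lem:bars}. So the last $p-1$ bars all have odd degree, and their degrees are $-3,\dots,1-2p$.

Therefore $\cB$ contributes to $(b,\Theta)$ as follows:
\begin{align*}
p=2:&\quad(2+q^{-1}+q^{-3},\ 1+q^{-1}),\\
p=3:&\quad(3+2q^{-1}+q^{-3}+q^{-5},\ 3+2q^{-1}).
\end{align*}
The boxes of a standard knot with $\tau=0$ are counted by $a_K$. This proves (1), the value of $\tau$ coming from Lemma \ref{lem:bars}(1).

\emph{The trefoil summand.} Let $p=2$. The type D structure of $T$ is obtained from that of a box shifted by $-1$ by deleting $x_4$ and adding the arrow $l_2\xrightarrow{\rho_{23}}k_2$. The new arrow contributes nothing. So the tensor product is that of the shifted box with $\alpha x_4$ deleted. The bar generated by $\alpha x_4$, of length two and degree $-1$, disappears. Its other generator $\alpha x_2$ becomes the free generator. It has $\gz=0$, so the normalization of the grading is unchanged.

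Since $a_T=q^{-1}$, it follows that the $(2,1)$-cable of a standard knot $K$ with $\tau(K)=1$ has
\[
b=a_K(2+q^{-1}+q^{-3})-q^{-1},\qquad\Theta=a_K(1+q^{-1})-q^{-1},
\]
and so $\tau=2$. Take mirror images, and use Lemma \ref{lem:bars}(2) and the identity $2+q+q^3=u\,(2-q+q^2)$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:companions}.}

Put
\[
\varphi=2-q+q^2,\qquad\psi=1+q^2+2q^4+3q^5,\qquad g=2^\kappa u^4(1+u)^\nu .
\]
Both $\varphi$ and $\psi$ are positive for $u\ge0$, that is, for $q\ge-1$. For $\psi$, note that $3|q|^5\le q^2+2q^4$ when $|q|\le1$. The polynomial $2+3q=3u-1$ has its root at $u=\frac13$. By Lemma \ref{lem:realize}, for suitable $\nu$ and $\kappa$ there are standard knots as follows.
\[
\begin{array}{c|c|l}
\text{knot}&\tau&\qquad a\\\hline
K_1&-1&(2+3q)\,g\\
G_1&-1&(2+3q)\,\varphi\,g\\
K_2&0&u\,g\\
G_2&0&q^{-4}\psi\,g=2^\kappa\bar u^4(1+u)^\nu\psi
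\end{array}
\]

Let $C_1=(K_1)_{2,-1}$ and $C_2=(K_2)_{3,1}$. By Lemma \ref{lem:cable} and \eqref{eq:standard},
\begin{align*}
b_{C_1}&=\bar u\,(2+3q)\varphi g-1=b_{G_1},&\Theta_{C_1}&=\bar u\,(2+3q)g-1,&\tau(C_1)&=-2,\\
b_{C_2}&=u\,q^{-5}\psi g=b_{G_2},&\Theta_{C_2}&=\bar u\,(2+3q)g,&\tau(C_2)&=0.
\end{align*}
Define
\[
J_1=C_1\#G_2\#T\#T\#T,\qquad J_2=C_2\#G_1\#T\#T\#T .
\]
Then $\tau(J_1)=1$ and $\tau(J_2)=2$. Lemma \ref{lem:bars}(3) gives $b_{J_1}=b_{J_2}$. Lemma \ref{lem:bars}(4) gives $\Theta_{J_i}=\Theta_{C_i}$, so $\Lambda_{J_2}=\Lambda_{J_1}+1$.\qed

\section{Applying the surgery formula}

\subsection{The links.}

Fix $m\ge1$, and let $X_m$ be the connected sum of $m$ figure-eight knots. For $i=1,2$, let $\mu$ be a meridian of $J_i$. Tie $T$ locally in $\mu$ and $X_m$ locally in the double, to form the link
\[
L^{(i)}=(\mu\#T)\ \cup\ \bigl(D_+(J_i,5)\#X_m\bigr).
\]
Its linking number is zero. We set $L=L^{(1)}$ and $L'=L^{(2)}$.

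\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have $5\ge\max\{4,2\tau(J_i)+1\}$ for both $i$. The knots $J_1$ and $J_2$ have the same polynomials $b$ and $\Lambda-\tau$. By Theorem \ref{thm:link}, the two links $\mu\cup D_+(J_i,5)$ have graded homotopy equivalent complexes. By (F1), so do $L$ and $L'$.
\end{proof}

\subsection{Surgery on the first component.}

Let $Y=S^3_2(T)$, and let $K'\subset Y$ be a meridian of $T$, with its Seifert framing from $S^3$. After $+2$ surgery on $\mu\#T$, the companion $J_i$ becomes $J_i\#K'\subset Y$. The second component of $L^{(i)}$ becomes $D_i\#X_m$, where $D_i$ is the positive double of $J_i\#K'$ for the framing $t=5$.

The knot $K'$ is isotopic to the core of the surgery. We have $\Lambda_T(1)=\tau(T)=1$, so Corollary \ref{cor:dual} gives $\dim\HFK(Y,K')=2=|H_1(Y)|$. Hence $Y$ is an L-space and $\CFK(Y,K')\simeq R^2$, so Corollary \ref{cor:dual} applies to $K'$ as well.

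\begin{lem}\label{lem:c}
For $K'\subset Y$, we have $\{c_1,c_2\}=\{2,-1\}$.
\end{lem}

\begin{proof}
Take $J$ unknotted. Surgery on $K'$ with framing $t$ is the $(2-1/t)$-surgery on $T$, and its first homology has order $|2t-1|$. So
\[
|t-c_1|+|t-c_2|\ge|2t-1|
\]
for all $t$. Letting $t\to\pm\infty$ gives $c_1+c_2=1$. For $t=1$, the dual knot is the core of $S^3_1(T)$, whose knot Floer homology has dimension $3$ by Corollary \ref{cor:dual}. Thus $|1-c_1|+|1-c_2|=3$, and the lemma follows.
\end{proof}

Let $e_i$ be the dimension of $\HFK$ of the knot dual to $J_i\#K'$. The number $t-2\tau(J_i)$ is $3$ for $i=1$ and $1$ for $i=2$. Therefore
\[
e_1=4\Lambda_{J_1}(1)+|3-2|+|3+1|,\qquad e_2=4\Lambda_{J_2}(1)+|1-2|+|1+1|.
\]
Since $\Lambda_{J_2}(1)=\Lambda_{J_1}(1)+1$, we obtain
\begin{equation}\label{eq:e}
e_2=e_1+2 .
\end{equation}

\subsection{Surgery on the second component.}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
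By Corollary \ref{cor:knot}, there are $k_i\in\{0,1,2\}$ with
\[
\CFK(Y,D_i)\simeq R^{2-k_i}\oplus\CFK(T)^{k_i}\oplus\cB^{e_i-k_i}.
\]
In particular, $\dim\HFK(Y,D_i)=4e_i+2-2k_i$.

The tensor product of $\cB$ with a reduced complex having $d$ generators is a sum of $d$ shifted boxes. So $\CFK(X_m)$ is the sum of $R$ and $(5^m-1)/4$ boxes. It follows that $\CFK(Y,D_i\#X_m)$ is the sum of $R^{2-k_i}\oplus\CFK(T)^{k_i}$ and $n_i$ boxes, where
\[
n_i=e_i-k_i+\frac{5^m-1}{4}\,(4e_i+2-2k_i).
\]

The knot $D_i\#X_m$ is null-homologous and has genus at most $m+1$. For $n\ge2m+1$, the large surgery formula \cite{OSknots,OSint} identifies $\HF$ of its $n$-surgery with the homology of $\CFK/(UV)$ in the Alexander gradings $-n/2<s\le n/2$. A summand $R$ or $\CFK(T)$ contributes one generator for each $s$. A box contributes two generators in total, in a single Alexander grading with $|s|\le m$. Hence
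\[
\dim\HF\bigl(S^3_{(2,n)}(L^{(i)})\bigr)=2n+2n_i .
\]
By \eqref{eq:e} and the inequality $k_2-k_1\le2$,
\[
n_2-n_1=2-(k_2-k_1)+\frac{5^m-1}{4}\bigl(8-2(k_2-k_1)\bigr)\ge5^m-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The case $\ell=1$ is the knot surgery formula \cite{OSint}. For $\ell\ge2$, add $\ell-2$ meridians to the second components of $L$ and $L'$. By (F1), the resulting links still have equivalent complexes. Give each meridian framing $+1$ and the second component framing $n+\ell-2$. Blowing down the meridians gives the surgeries of Theorem \ref{thm:main}.
\end{proof}

\end{document}
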